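\documentclass[aps,prd,twocolumn,showpacs]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Minimal Dilatonic Gravity and Its Matter Content from the Scale Factor Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the inverse cosmological problem of minimal dilatonic gravity, or metric $f(R)$ gravity, when the matter is unknown too. Suppose that the dilaton mass $m$ exceeds $3\bar H/2$, where $\bar H$ is the de Sitter expansion rate. We prove that every history settling to the de Sitter vacuum, with at most one exception, determines both the cosmological potential and the matter up to normalization. The matter may be, for example, any mixture of fluids with constant equations of state, or standard fluids together with collisionless gases. We also obtain: a finite version with an explicit inversion; an error bound of the optimal order $\bar H/m$ for arbitrary causal matter; and a uniqueness theorem for space-times without symmetry.
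\end{abstract}
\pacs{04.50.Kd, 98.80.Jk, 02.30.Zz}
\maketitle

\section{Introduction}

The distance measurements which revealed the accelerated expansion of the Universe give access to a single function, the scale factor $a(t)$. Neither the law of gravity on cosmological scales nor the composition of the matter is known independently, and it is usually held that one function cannot fix both \cite{Kunz}. We show that in the simplest scalar extension of general relativity (GR) it does fix both, once the scalar field oscillates.

The model is the minimal dilatonic gravity (MDG) of Fiziev \cite{Fiziev,Fiziev2}, which goes back to O'Hanlon \cite{OHanlon}. We use the signature $(-+++)$ and absorb the Einstein constant into the matter action. Then
\begin{equation}
{\cal A}=\tfrac12\int d^4x\sqrt{|g|}\,\bigl(\Phi R-2U(\Phi)\bigr)+{\cal A}_M ,
\end{equation}
where $U=\Lambda\Phi\Pi(\Phi)$ is the cosmological potential and $\Pi$ the cosmological factor. The dilaton $\Phi$ is absent from ${\cal A}_M$, and its variation gives $R=2U'(\Phi)$. We consider potentials with $U''\ne0$. For them MDG is the metric theory with Lagrangian $f(R)=\Phi R-2U$, one has $\Phi=f'(R)$, and the field equations read
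\begin{equation}
\Phi R_{\alpha\beta}-\tfrac12 f g_{\alpha\beta}
-(\nabla_\alpha\nabla_\beta-g_{\alpha\beta}\Box)\Phi=T_{\alpha\beta}.
\label{FE}
\end{equation}

By a {\em model} of a given smooth metric we mean any pair $(f,T)$ that satisfies (\ref{FE}), with $f$ smooth on an open interval containing the range of $R$. The model is {\em regular} if $\Phi>0$ and $T$ obeys the null energy condition. Together with $(f,T)$, the metric always has the models
\begin{equation}
\tilde f=cf+2b,\qquad \tilde T_{\alpha\beta}=cT_{\alpha\beta}-b\,g_{\alpha\beta}.
\label{triv}
\end{equation}
We call them {\em trivial variants}, the first equality being required on the range of $R$. The constant $c$ changes the unit of the gravitational coupling, and $b$ moves vacuum energy between the two sides of (\ref{FE}). No metric can fix these two constants.

The inverse cosmological problem of MDG was posed in \cite{Fiziev}. There $\Pi(\Phi)$ is obtained in parametric form from a linear differential equation. The input consists of $a(t)$, the matter density as a function of $a$, the constant $\Lambda$ and the dilaton mass.

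Later reconstruction methods \cite{MV,SHS,PS,NOS,CGD} also prescribe the matter, and they yield a family of Lagrangians for one history. Multam\"aki and Vilja \cite{MV} and Song, Hu and Sawicki \cite{SHS} stressed this non-uniqueness. Freeing the matter enlarges it. Extending \cite{HW}, Campanella Galanti and Piattella \cite{CGP} recently gave stable models with different amounts of dark matter and exactly the same expansion. The usual remedy is to add data on density perturbations \cite{BEPS,SHS,CGP}.

These families are built on intervals where $R(t)$ can be inverted. Reconstructions have also been carried out for particular oscillating histories \cite{BG} and, numerically, for a wormhole with non-monotonic curvature \cite{Turk}. We know of no uniqueness theorem with unknown matter.

Yet a massive dilaton makes $R(t)$ oscillate. For MDG this was described in \cite{Fiziev2}. Motohashi, Starobinsky and Yokoyama \cite{MSY} showed in linear theory that the approach to de Sitter space is oscillatory when $m>3\bar H/2$.

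The new observation of this article is that {\em a wrong Lagrangian forces the matter to oscillate in step with the curvature}. It has four consequences.

1) For $m>3\bar H/2$, every history that settles to the vacuum, with at most one exception, determines the potential and the matter up to (\ref{triv}). The matter may range over large infinite-dimensional classes. This is our main result, Theorem 3.

2) For $n$ fluids it suffices that $R$ take one value $n+2$ times, or $2n+2$ times if their constant equations of state are unknown too (Theorem 2).

3) If the matter is only known to be a causal fluid, it is still determined at late times with a relative error of order $\bar H/m$. This order is optimal (Theorem 4 and the example after it).

4) If $T_{\alpha\beta}$ is known, two turning points of $R$ on one light ray through matter fix $f$, in a space-time with no symmetry at all (Theorem 1).

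The tools are classical. The null projection of (\ref{FE}) is familiar from work on focusing \cite{Albareti}, and its cosmological form is the linear equation of \cite{Fiziev}. We combine it with P\'olya's extension of Rolle's theorem \cite{Polya} and with the elementary theory of Chebyshev systems \cite{KS}.

\section{The Dilaton along a Light Ray}

Take a null geodesic with affine parameter $s$ and tangent $\xi^\alpha$. Contracting (\ref{FE}) with $\xi^\alpha\xi^\beta$ gives
\begin{equation}
L\Phi=J,\qquad L:=-\frac{d^2}{ds^2}+K,
\label{ray}
\end{equation}
where $K=R_{\alpha\beta}\xi^\alpha\xi^\beta$ and $J=T_{\alpha\beta}\xi^\alpha\xi^\beta$. The operator $L$ depends only on the metric.

In this Section $(f,T)$ is a model with $\Phi>0$ and $J\ge0$ on the ray. The pair $(\tilde f,\tilde T)$ is {\em any} other model of the same metric, so that $L\tilde\Phi=\tilde J$. For every function $\chi$, Eq.~(\ref{ray}) implies
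\begin{equation}
\Phi\,L(\Phi\chi)=-(\Phi^2\chi_s)_s+\Phi J\chi .
\label{fact}
\end{equation}
We derive four properties.

{\bf P1.} {\em A solution of $Lu=0$ with two zeros vanishes identically.}

Put $\chi=u/\Phi$, multiply (\ref{fact}) by $\chi$ and integrate between the zeros. This gives $\int(\Phi^2\chi_s^2+\Phi J\chi^2)\,ds=0$. So $u=0$ between the zeros, and hence everywhere.

For $s_1<s_2<s_3$, let $B$ be the continuous function that solves $LB=0$ on $(s_1,s_2)$ and on $(s_2,s_3)$, with $B(s_1)=B(s_3)=0$ and $B(s_2)=1$. By P1 it exists, is unique, and is positive on $(s_1,s_3)$. It is the hat function of spline theory, adapted to $L$.

{\bf P2.} {\em If $R=R_0$ at $s_1,s_2,s_3$, then every model obeys the averaged Einstein equation}
\begin{equation}
\int_{s_1}^{s_3}B\tilde J\,ds=\tilde f'(R_0)\int_{s_1}^{s_3}BK\,ds .
\label{sum}
\end{equation}

Indeed, integration by parts on the two subintervals gives, for any smooth $u$,
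\begin{align}
\int_{s_1}^{s_3} B\,Lu\,ds={}&B_s(s_3)u(s_3)-B_s(s_1)u(s_1)\nonumber\\
&+\bigl(B_s(s_2-)-B_s(s_2+)\bigr)u(s_2).
\label{green}
\end{align}
For $u=\tilde\Phi-\tilde f'(R_0)$ the right side is zero.

{\bf P3.} {\em Let $R=R_0$ at $s_1<\dots<s_N$, $N\ge3$, and put $c=\tilde f'(R_0)/f'(R_0)$. Then $\tilde J-cJ$ has at least $N-2$ zeros in $(s_1,s_N)$. If $\tilde J\equiv cJ$ on the ray, then $\tilde\Phi\equiv c\Phi$ on the ray.}

By P1, the solutions of $Lv=0$ with boundary values $(0,1)$ and $(1,0)$ on $[s_1,s_N]$ are positive inside. Their sum $v$ is positive on the closed interval, and
\[
v\,Lu=-\bigl(v^2(u/v)_s\bigr)_s .
\]
Two applications of Rolle's theorem show that if $u$ vanishes at $s_1,\dots,s_N$, then $Lu$ has at least $N-2$ zeros in $(s_1,s_N)$. Now take $u=\tilde\Phi-c\Phi$. The last assertion follows from P1.

A zero of $R_s$ will be called a {\em turning point}. The ratio $\chi=\tilde\Phi/\Phi$ is a smooth function of $R$, so $\chi_s=0$ at each turning point. By (\ref{fact}),
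\begin{equation}
(\Phi^2\chi_s)_s=\Phi\,(J\chi-\tilde J).
\label{chi}
\end{equation}

{\bf P4.} {\em Let $J>0$ on a closed interval whose ends are turning points, and put $r=\tilde J/J$. Then $\min r\le\chi\le\max r$ on this interval.}

At a point where $\chi$ is maximal one has $\chi_s=0$, even if it is an end point. If $\chi>r$ there, Eq.~(\ref{chi}) gives $\chi_{ss}>0$, which is impossible. The minimum is treated in the same way.

The same equation gives uniqueness when the matter is known.

{\bf Theorem 1.} {\em Let $(f,T)$ be a model of a connected space-time. Suppose that some null geodesic segment joins two turning points, and that on it $\Phi>0$, $J\ge0$, $J\not\equiv0$ and $R$ is not constant. Then every model $(\tilde f,T)$ has $\tilde f=f$ on the range of $R$ over the whole space-time.}

{\em Proof.} Put $\tilde J=J$ in (\ref{chi}), multiply by $\chi-1$ and integrate over the segment:
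\[
\int\bigl(\Phi^2\chi_s^2+\Phi J(\chi-1)^2\bigr)ds=0 .
\]
Hence $\chi\equiv1$, and $\tilde f'=f'$ on an interval of values of $R$. So the zero set of $u=\tilde\Phi-\Phi$ has a non-empty interior $O$.

The equation $Lu=0$ holds along every null geodesic. If a null geodesic meets $O$, so do all neighboring ones, and $u$ vanishes along them. They cover a neighborhood of any given point of the first geodesic, which therefore lies in $O$.

Any two points of a connected space-time are joined by a broken null geodesic. Thus $u\equiv0$, and (\ref{FE}) then gives $\tilde f(R)=f(R)$. $\blacksquare$

One turning point is not enough, as the last example of the next Section shows.

\section{Reconstruction from a Finite Stage of Expansion}

From now on the metric is of Robertson-Walker form, with $k=0,\pm1$ and $H=\dot a/a>0$ on an open time interval. We call it a {\em history}. We write $\lambda=\ln a$ and $\mu=\rho+p$. Every model obeys the conservation law $\rho_\lambda=-3\mu$, so $\mu(a)$ fixes the matter up to a vacuum energy.

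Along a light ray $ds=a\,dt$, and
\[
J=\frac{\mu}{a^2},\qquad K=-\frac2{a^2}\Bigl(\dot H-\frac k{a^2}\Bigr).
\]
Equation (\ref{ray}) and the Friedmann equation become
\begin{align}
\ddot\Phi-H\dot\Phi+2(\dot H-k/a^2)\Phi&=-\mu,\label{lin}\\
3\Phi(H^2+k/a^2)+3H\dot\Phi&=U+\rho ,\label{fried}
\end{align}
and $R=6(\dot H+2H^2+k/a^2)$. One ray passes through all times. Hence $\tilde\Phi\equiv c\Phi$ on it implies (\ref{triv}).

Suppose first that $\dot R$ never vanishes. Then every solution of (\ref{lin}), with any $\mu$, is a smooth function of $R$ and defines a model. If $\mu$ ranges over an $n$-dimensional space, the pairs $(f',\mu)$ form a space of dimension $n+2$. This is the degeneracy described in the Introduction.

An $n$-dimensional space $E$ of smooth functions of $a$ is a {\em Chebyshev space} if each nonzero element has at most $n-1$ zeros. By Rolle's theorem, any $n$ distinct powers $a^{-3(1+w_i)}$ span such a space. They describe $n$ fluids with $p_i=w_i\rho_i$.

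{\bf Theorem 2.} {\em Let a history have a regular model with $\mu$ in an $n$-dimensional Chebyshev space $E$. If $R$ takes some value at $n+2$ different times, then every model with $\tilde\mu\in E$ is a trivial variant of it. For no $n\ge1$ can $n+2$ be replaced by $n+1$ in this statement.}

{\em Proof of uniqueness.} By P3, $\tilde\mu-c\mu\in E$ has $n$ zeros. It therefore vanishes, and P3 gives $\tilde\Phi\equiv c\Phi$. $\blacksquare$

Thus four passages through one value of $R$ suffice for dust and radiation of unknown densities. If each of the two models has at most $n$ fluids with {\em unknown} constants $w_i$, take for $E$ the span of all powers occurring in either. Then $2n+2$ passages determine the equations of state too.

{\em The inversion.} Let $R=R_0$ at $t_1<\dots<t_{n+2}$, and let $B_j$ be the hat function of $t_j,t_{j+1},t_{j+2}$. Normalize $f'(R_0)=1$ and write $\mu=\sum_i c_ie_i$ in a basis of $E$. Then (\ref{sum}) is the linear system
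\begin{equation}
\sum_{i=1}^n c_i\!\int\! B_je_i\frac{dt}a
=-2\!\int\! B_j\Bigl(\dot H-\frac k{a^2}\Bigr)\frac{dt}a ,
\label{system}
\end{equation}
with $j=1,\dots,n$. Its coefficients depend only on the history and on the basis.

The matrix is invertible. Indeed, let $e\in E$ have zero integral against every $B_j$. By P1 there is a solution of $Lu=e/a^2$ with $u(t_1)=u(t_2)=0$. The end slopes of the hat functions are nonzero, so (\ref{green}) gives successively $u(t_3)=\dots=u(t_{n+2})=0$. As in P3, $e$ has $n$ zeros, and $e=0$.

With $\mu$ known, $\Phi(t)$ is the unique solution of (\ref{lin}) equal to $1$ at $t_1$ and $t_2$. Equation (\ref{fried}) then gives $U$ up to the additive constant in $\rho$.

{\em Proof of sharpness.} Take $k=0$. In terms of $s$,
\[
H=a_s,\qquad R=6(aa_{ss}+2a_s^2),\qquad K=-2a_{ss}/a .
\]
We use the data $a=a_s=1$, $R=0$ at $s=0$, for which $K(0)=4$.

For $n\ge2$, determine $a(s)$ by prescribing $R=\prod_{j=0}^n(s-j\eta)$. The Lagrangians $f_\epsilon=R+\epsilon R^2/2$ have the sources
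\[
J_\epsilon=K(1+\epsilon G),\qquad G=R-R_{ss}/K .
\]
For $\eta=0$, the $(n-1)$-th derivative of $G$ at $s=0$ is $-(n+1)!/4$. So on a fixed small interval about $0$, and for all small $\eta>0$, this derivative is nonzero and $H,K>0$. By Rolle's theorem,
\[
E=a^2K\cdot{\rm span}\{1,s,\dots,s^{n-2},G\}
\]
is a Chebyshev space of dimension $n$. The curvature vanishes $n+1$ times. All $f_\epsilon$ with small $\epsilon$ give regular models with $\mu\in E$, and no two are trivial variants of each other.

For $n=1$, couple the equation for $a$ to $R_{ss}=K(R+1)$, with $R_s(0)=0$. Then $R$ has a non-degenerate minimum at $s=0$ and takes nearby values twice. Since $L(R+1)=0$, all the Lagrangians $R+\epsilon(R+1)^2/2$ have the same $\mu=a^2K$, which is positive near $s=0$. $\blacksquare$

In the last example, suitable additive constants in $f$ make the whole tensor $T_{\alpha\beta}$ independent of $\epsilon$. Hence Theorem 1 fails with a single turning point.

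\section{Histories That Settle to the de Sitter Vacuum}

Let $f'>0$ and $f''>0$, and let $\bar R>0$ satisfy $\bar Rf'(\bar R)=2f(\bar R)$. The corresponding vacuum has
\[
\bar\Phi=f'(\bar R),\quad \bar H^2=\frac{\bar R}{12},\quad
m^2=\frac13\Bigl(\frac{\bar\Phi}{f''(\bar R)}-\bar R\Bigr).
\]
We fix $k$ and a smooth matter law $\rho(a)$ such that
\begin{equation}
\mu\ge0,\qquad \rho,\,p=O(a^{-\gamma})\ \ \mbox{as } a\to\infty,\qquad\gamma>\tfrac32 .
\label{decay}
\end{equation}
All matter with $0\le p\le\rho$ satisfies this with $\gamma=3$. A history {\em settles} if $(R,\dot R,H)\to(\bar R,0,\bar H)$ as $t\to\infty$.

Some condition on the matter of a rival model is unavoidable, since (\ref{FE}) defines a tensor $\tilde T$ for every $\tilde f$. Call a linear space of functions of $\lambda\in(\lambda_0,\infty)$ {\em non-oscillating} if no nonzero element vanishes on an increasing sequence $\lambda_j\to\infty$ with bounded gaps. Here are two such spaces.

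$\bullet$ {\em Arbitrary mixtures of fluids.}

Take all real-analytic functions that extend to bounded holomorphic functions in some half-plane ${\rm Re}\,\lambda>\lambda_1$. By the Blaschke condition \cite{Duren}, real zeros $\lambda_j\to\infty$ of a nonzero function of this kind satisfy $\sum1/\lambda_j<\infty$. With bounded gaps the sum diverges, so the space is non-oscillating.

It contains every mixture $\mu=\int a^{-3(1+w)}d\sigma(w)$, discrete or continuous, with $\sigma$ a finite signed measure on $[-1,1]$. It also contains every fluid whose $p(\rho)$ is real-analytic for $\rho\ge0$, with $p(0)=0$ and $0\le p\le\rho$. Indeed, the equation $\rho_\lambda=-3(\rho+p)$ is analytically linearizable at $\rho=0$, so $\rho$ is a convergent power series in $a^{-3(1+p'(0))}$.

$\bullet$ {\em Fluids and collisionless gases.}

Take finite sums of powers of $a$, plus a term
\[
a^{-3}\!\int_0^\infty\!\!\varphi\Bigl(\frac{q^2}{a^2}\Bigr)d\sigma(q),\qquad
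\varphi(z)=\frac{1+4z/3}{\sqrt{1+z}} ,
\]
where $\int e^{\delta q}d|\sigma|<\infty$ for some $\delta>0$. This term is $\rho+p$ for free massive particles with comoving momentum per unit mass $q$. The space includes baryons, cold and warm dark matter, photons, and thermal neutrinos of unknown masses.

To see that it is non-oscillating, note that the Taylor coefficients $(1+2j/3)\binom{1/2}{j}$ of $\varphi$ are all nonzero. The remainder of order $j\ge1$ is bounded by $C_jz^j$ for all $z\ge0$. So each element has an asymptotic series in powers of $a$. If the element has arbitrarily large zeros, this series is zero, and therefore $\int q^{2j}d\sigma=0$ for all $j\ge j_0$ with some $j_0$.

The function $\int\cos(\tau q)\,q^{2j_0}d\sigma$ is holomorphic for $|{\rm Im}\,\tau|<\delta$ and has zero Taylor series. Hence it vanishes, and $\sigma$ is concentrated at $q=0$. The element is then a finite sum of powers with infinitely many zeros, so it is zero.

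{\bf Theorem 3.} {\em Let $m>3\bar H/2$ and assume (\ref{decay}). All solutions that start sufficiently near the vacuum at sufficiently large $a$ settle. Every settling history, with at most one exception, has the following property. If $(\tilde f,\tilde T)$ is any model of it, and $\mu,\tilde\mu$ lie in a common non-oscillating space, then $(\tilde f,\tilde T)$ is a trivial variant of $(f,T)$.}

Here histories that agree at late times, up to a shift of $t$, are counted as one. No stability or energy condition is imposed on the rival model.

{\em Proof.} i) {\em Reduction to the plane.} The trace of (\ref{FE}) is
\begin{equation}
\ddot\Phi+3H\dot\Phi+V'(\Phi)=\tfrac13(\rho-3p),
\label{trace}
\end{equation}
where $V'=\frac23(\Phi U'-2U)$, $V'(\bar\Phi)=0$ and $V''(\bar\Phi)=m^2$. Conversely, differentiating (\ref{fried}) and using (\ref{trace}) and the conservation law gives
\[
(\dot\Phi+2H\Phi)\bigl(R-2U'(\Phi)\bigr)=0 .
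\]
So near the vacuum (\ref{fried}) and (\ref{trace}) are equivalent to the field equations.

Put $x=\Phi-\bar\Phi$ and $y=\dot\Phi$. The positive root $H$ of (\ref{fried}) is a smooth function of $(x,y,\rho,e^{-2\lambda})$ near the origin, where it equals $\bar H$. The equations become
\begin{equation}
x_\lambda=\frac yH,\qquad y_\lambda=-3y-\frac{V'}H+\frac{\rho-3p}{3H}.
\label{plane}
\end{equation}
Define
\[
\nu=\sqrt{\frac{m^2}{\bar H^2}-\frac94},\qquad
\zeta=x-\frac i\nu\Bigl(\frac y{\bar H}+\frac32x\Bigr).
\]
Then (\ref{plane}) takes the form
\begin{equation}
\zeta_\lambda=\bigl(-\tfrac32+i\nu\bigr)\zeta+Q(\lambda,\zeta),
\label{zeta}
\end{equation}
with $|Q(\lambda,0)|\le Ce^{-\gamma\lambda}$. For each $\epsilon>0$, the function $Q$ is $\epsilon$-Lipschitz in $\zeta$ when $|\zeta|$ is small enough and $\lambda$ large enough. In particular
\[
|\zeta|_\lambda\le-(\tfrac32-\epsilon)|\zeta|+Ce^{-\gamma\lambda},
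\]
which proves the first assertion.

ii) {\em An alternative.} Fix $\gamma_1\in(3/2,\gamma)$ and $\epsilon<\gamma_1-3/2$. For a settling history put $Z=e^{\gamma_1\lambda}|\zeta|$. At large $\lambda$, whenever $Z\ge1$,
\[
Z_\lambda\ge(\gamma_1-\tfrac32-\epsilon)Z-Ce^{-(\gamma-\gamma_1)\lambda}>0 .
\]
So either $Z<1$ for all large $\lambda$, or $Z\ge1$ for all large $\lambda$.

iii) {\em The first case occurs at most once.} The difference $d$ of two such solutions satisfies both $|d|\le2e^{-\gamma_1\lambda}$ and $|d|_\lambda\ge-(3/2+\epsilon)|d|$ at large $\lambda$. Since $\gamma_1>3/2+\epsilon$, this forces $d=0$.

iv) {\em The second case gives uniqueness.} Here, for every $\epsilon>0$ and all large enough $\lambda$,
\[
|Q/\zeta|\le\epsilon+Ce^{-(\gamma-\gamma_1)\lambda}.
\]
Hence $\zeta_\lambda/\zeta\to-3/2+i\nu$, and $(\arg\zeta)_\lambda\to\nu$. It follows that $x={\rm Re}\,\zeta$ vanishes on a sequence $\lambda_j\to\infty$ with gaps tending to $\pi/\nu$. The same is true of $y$.

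At each $\lambda_j$ we have $R=\bar R$. Put $c=\tilde f'(\bar R)/f'(\bar R)$. By P3, $\tilde\mu-c\mu$ has a zero in every interval $(\lambda_j,\lambda_{j+2})$. It belongs to a non-oscillating space, so it vanishes identically. Then P3 gives $\tilde\Phi\equiv c\Phi$ over the whole history. $\blacksquare$

Normalize both models by $\bar\Phi=1$ and $\rho\to0$. Then $c=1$ and $b=0$. The history alone thus gives $\Lambda=3\bar H^2$, the dilaton mass, the functions $\rho(a)$ and $p(a)$, and $\Pi(\Phi)$ for all values that $\Phi$ has taken. This includes early stages without any oscillation.

Neither the exception nor the condition on the mass can be dropped.

$\bullet$ {\em The exception occurs.}

Take the flat history $H^2=\bar H^2(1+X)$ with $X\propto a^{-3}$, for which $R=\bar R(1+X/4)$. The equation $Lu=0$ becomes
\[
X(1+X)u_{XX}+\bigl(\tfrac43+\tfrac{11}6X\bigr)u_X-\tfrac13u=0 .
\]
It has a hypergeometric solution $u=1+X/4+O(X^2)$. The functions $\Phi=\eta+(1-\eta)u$ give the known models \cite{HW,CGP} with dust density $3\eta\bar H^2X$. They have
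\[
f''(\bar R)=\frac{1-\eta}{\bar R},\qquad m^2=\frac{4\bar H^2\eta}{1-\eta}.
\]
For $9/25<\eta<1$ all of them satisfy the hypotheses at late times, and no two are trivial variants. So the degenerate $\Lambda$CDM history is the {\em only} exception among the two-parameter family of settling solutions of each of these models.

$\bullet$ {\em The threshold $3\bar H/2$ is sharp.}

Let $0<m<3\bar H/2$. The linear part of (\ref{plane}) is still stable, so small data at large $\lambda$ remain small and settle. Put $q=y/(\bar Hx)$ and consider the region $x>e^{-\gamma_1\lambda}$, $-3/2<q<0$. On its closure,
\[
\frac{x_\lambda}x=q+o(1),\qquad q_\lambda=-q^2-3q-\frac{m^2}{\bar H^2}+o(1),
\]
uniformly as $x\to0$ and $\lambda\to\infty$. Hence $q_\lambda<0$ at $q=0$, $q_\lambda>0$ at $q=-3/2$, and $xe^{\gamma_1\lambda}$ increases.

An open set of solutions therefore stays in the region. These late-time histories have $\dot R<0$ throughout, and they admit models with any $\tilde\mu$.

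\section{Reconstruction with Arbitrary Causal Matter}

We now drop all assumptions on the functional form of the matter. Call it {\em causal} if $\mu>0$ and $0\le dp/d\rho\le1$.

Let $t_0<\dots<t_N$ be turning points of $R$, with $\ln\bigl(a(t_j)/a(t_{j-1})\bigr)\le\ell$. The level about which $R$ oscillates may drift, as it does in a matter era. Define
\[
\theta_j=\frac12\int_{t_{j-1}}^{t_j}\frac{a\,dt}{\Phi^2}\int_{t_{j-1}}^{t_j}\frac{\Phi\mu}a\,dt .
\]

{\bf Theorem 4.} {\em Let two models of one history both have causal matter, and let $\Phi>0$. Then $\tilde\Phi>0$ on $[t_0,t_N]$. With $c=\tilde\Phi(t_0)/\Phi(t_0)$ one has on this interval}
\begin{equation}
\Bigl|\ln\frac{\tilde\Phi}{c\Phi}\Bigr|\le\Delta,\qquad
\Bigl|\ln\frac{\tilde\mu}{c\mu}\Bigr|\le3\ell+\Delta,
\label{est}
\end{equation}
{\em where $\Delta=(e^{3\ell}-1)\sum_j\theta_j$.}

{\em Proof.} Conservation gives $(\ln\mu)_\lambda=-3(1+dp/d\rho)$. So $r=\tilde\mu/\mu$ obeys $|(\ln r)_\lambda|\le3$.

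Let $r_j$ be the minimum of $r$ on $[t_{j-1},t_j]$. By P4, both $r$ and $\chi=\tilde\Phi/\Phi$ lie in $[r_j,e^{3\ell}r_j]$ there. Thus $\chi>0$ and $|\ln(r/\chi)|\le3\ell$.

The function $\Phi^2\chi_s$ vanishes at both ends of this interval, so it is bounded by half of its total variation. By (\ref{chi}),
\[
|\Phi^2\chi_s|\le\tfrac12(e^{3\ell}-1)\,r_j\int\Phi J\,ds .
\]
Since $\chi\ge r_j$, the variation of $\ln\chi$ over the interval is at most $(e^{3\ell}-1)\theta_j$. Summation over $j$ gives the first inequality. The second follows from $|\ln(r/\chi)|\le3\ell$. $\blacksquare$

For example, suppose that $\mu\le6\Phi H^2$ and that $\Phi$ and $H$ change by at most a factor $2$ within each interval. Then over ${\cal N}$ e-folds
\[
\Delta\le24\,\ell e^\ell(e^{3\ell}-1)\,{\cal N}=O(\ell^2{\cal N}).
\]

On a non-exceptional history of Theorem 3, the gaps in $\lambda$ between turning points tend to $\pi/\nu$, and $\sum_j\theta_j$ converges by (\ref{decay}). Hence $\chi$ has a limit $c>0$, and
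\begin{equation}
\limsup_{t\to\infty}\Bigl|\ln\frac{\tilde\mu}{c\mu}\Bigr|\le\frac{3\pi}\nu .
\label{late}
\end{equation}
The laboratory bound $\sqrt\Lambda/m<2\times10^{-29}$ of \cite{Fiziev} makes the right side smaller than $1.1\times10^{-28}$.

{\em The order $1/\nu$ in (\ref{late}) is optimal.} Take $k=0$, $p=\rho/2$ and a non-exceptional settling history. Then $\mu=\mu_0e^{-9\lambda/2}$ and $Q=O(|\zeta|^2+\rho)$. So $Q/\zeta$ decays exponentially, and
\[
\zeta=\zeta_0e^{(-3/2+i\nu)\lambda}\bigl(1+o(1)\bigr),\qquad\zeta_0\ne0 .
\]
Define a rival model by $\tilde\Phi=\Phi+\epsilon x^3$, which is a smooth function of $R$. By (\ref{lin}),
\[
\tilde\mu-\mu=-\epsilon\,\bigl(\partial_t^2-H\partial_t+2\dot H\bigr)x^3 .
\]
Eliminate higher derivatives with (\ref{trace}) and $\dot H=R/6-2H^2$. Then this expression and its derivative are cubic forms in $(x,y)$, up to terms $o(|\zeta|^3)$. Therefore $r=1+\epsilon S+o(1)$ and $r_\lambda=\epsilon S_\lambda+o(1)$, where
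\[
S=-\frac{\bar H^2}{\mu_0}e^{9\lambda/2}(\partial_\lambda^2-\partial_\lambda)
\bigl({\rm Re}\,\zeta_0e^{(-3/2+i\nu)\lambda}\bigr)^3 .
\]

This is a nonzero trigonometric polynomial with frequencies $\nu$ and $3\nu$. It changes sign under $\lambda\to\lambda+\pi/\nu$, and Bernstein's inequality gives $|S_\lambda|\le3\nu\max|S|$. Choose $\epsilon\max|S|=1/(2\nu+2)$. Then at late times
\[
|(\ln r)_\lambda|\le\frac{3\nu}{2\nu+1}+o(1)<\frac32 .
\]
So $d\tilde p/d\tilde\rho=\frac12-\frac13(\ln r)_\lambda$ lies in $(0,1)$, and the rival matter is causal. But $r$ has upper and lower limits $1\pm1/(2\nu+2)$. For every $c>0$ the left side of (\ref{late}) is therefore at least $1/(2\nu+2)$.

We close with the limits of these results.

1) They are statements about exact classical histories. The oscillations of a heavy dilaton are far too fast for astronomical observation, and we make no claim about noisy or time-averaged data.

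2) Both models must have $\Phi$ as a single-valued smooth function of $R$. Potentials whose $U''$ passes through zero are not covered. They violate the usual stability condition $U''=1/(2f'')>0$.

3) The number $n+2$ is sharp over all Chebyshev spaces. For a particular set of fluids a smaller number may suffice. The borderline mass $m=3\bar H/2$ and the best constant in (\ref{late}) are also left open.

\end{document}
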